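\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\AF}{\textsf{AF}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\fm}{\multimap}
\newcommand{\pa}{\mathord{\S}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\tm}[1]{\mathsf{#1}}
\newcommand{\lett}[2]{\mathsf{let}\ #1=#2\ \mathsf{in}\ }

\title{Light, soft, safe and non-size-increasing programs in system F:\\
one type system with polynomial time inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

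\begin{abstract}
Atassi, Baillot and Terui showed that one can decide in polynomial time
whether a system F term is typable in Dual light affine logic (DLAL), which
certifies that it runs in polynomial time. They left open how to accept more
programs, in particular harmless nested iterations. We give a type system for
pure system F terms that brings together four approaches to implicit polynomial
time. It contains DLAL and the soft type assignment system STA, on the same
terms. It interprets compositionally Hofmann's non-size-increasing calculus and
the full safe recursion of Bellantoni and Cook. Accepted programs run in
polynomial time under normal order $\beta$-reduction. Acceptance is decidable in
polynomial time, and the algorithm finds the least degree that the system can
certify. It obtains $O(n^2)$ for insertion sort on Church lists, and $O(n^k)$
for $n^k$ written without coercions.
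\end{abstract}

\section{Introduction}

Implicit computational complexity offers several disciplines that guarantee
polynomial time for functional programs. Light logics \cite{Gir98,BT04} stratify
duplication. Soft logics \cite{Laf04,GR07} count copies. Safe recursion
\cite{BC92} separates the arguments that drive a recursion from the others.
Hofmann's calculus LFPL \cite{Hof03} allows iterations to be nested freely if
they do not increase size. All four capture polynomial time, but they accept
different algorithms, and their rules cannot simply be merged. For instance,
adding an ordinary duplication modality to LFPL gives exponential time
\cite{GH26}.

\textbf{Inference and expressivity.}
Atassi, Baillot and Terui \cite{ABT07} proposed that the programmer should write
plain system F and leave the discipline to an inference engine. They listed
three requirements: a way to run the terms within the bound, efficient
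inference, and a reasonable range of accepted programs. With DLAL they met the
first two. For the third they suggested combining DLAL with other systems such
as Hofmann's. Their experiments show the difficulty. Even $n^k$ had to be padded
with coercions, and their encoding received depth $4k-3$, for which the certified
degree is exponential in $k$.

\textbf{Contribution.}
We define a type system \AF\ (amortised system F) that addresses the three
requirements together. It adds no term construct and no primitive data type, and
it needs no annotation from the programmer. It subsumes the four disciplines
above and lets them be mixed in one program. Inference remains polynomial, and it
also minimises the degree of the bound.

The idea is to give the whole computation a budget of $1$ and to charge $\tau$ for
each $\beta$-step. Types record how the budget circulates, and the time bound is
$1/\tau$. Since no value can hold more than the budget, all the credit stored in
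a value can be multiplied by $1+\delta$ at the cost $\delta$. For Church data this
operation follows from polymorphism: it amounts to instantiating the quantifier
with a rescaled set of realizers (Lemma~\ref{interest}). It accounts for
non-size-increasing iteration. A similar rule accounts for the one-door boxes of
light logic. Both give constraints of the form $g\le q\delta$, and we show that
such constraints can be solved by a sequence of linear programs.

One thing is given up. DLAL bounds all reduction sequences, whereas \AF\ bounds
normal order reduction. This is unavoidable if the two branches of a conditional
may share a variable (Section~\ref{examples}).

\textbf{Related work.}
The closest combinations are those of Schimanski \cite{Sch08}, who joins LFPL with
light logic, and of Baillot and Ghyselen \cite{BG18}, who join elementary logic
with linear size types. Both are dedicated calculi, and we know of no polynomial
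time inference for them. Murawski and Ong \cite{MO04} interpret in light affine
logic the fragment of safe recursion with linear safe variables. Roversi
\cite{Rov07} designs a more liberal light system for safe recursion. Atkey
\cite{Atk24} treats a soft system and an LFPL system side by side. Amortised
analysis \cite{HJ03,HDW17} infers polynomial bounds by linear programming, for
built-in data types and up to a degree fixed in advance. To our knowledge, no
earlier system with decidable inference covers light, soft, safe and
non-size-increasing programs together.

Several ingredients are borrowed. Credits and latent costs come from amortised
type systems \cite{HJ03,RGGH21}, and grades from Bounded linear logic
\cite{GSS92}. Soundness uses quantitative realizability, due to Dal Lago and
Hofmann \cite{DH11} (see also \cite{BrT10}), who use a separate resource monoid
for each logic. Our second resource component descends from their monoid for
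light logic, and resembles the persistent time receipts of \cite{MJP19}.
Recording depths on atoms is inspired by \cite{BM10}. Computing exponents by
iterated linear programming is known for vector addition systems \cite{Zul20}.

\section{From system F to \AF}

Terms are those of Church-style system F, with application written $(t)u$ and
type application $(t)T$. Types are erased before evaluation. The \emph{size} of a
term is its size when the type of every subterm is written out. Words over $h\ge1$
letters have the type
\[
W_h=\forall\al.\underbrace{(\al\to\al)\to\dots\to(\al\to\al)}_{h}\to\al\to\al ,
\]
and $\underline w$ is the Church encoding of $w$. A \emph{program} is a closed
term of type $W_h\to W_{h'}$.

\subsection{Prices and grades}

Annotations lie in the ring $\mathbb A=\mathbb Q[n^{\pm1},L^{\pm1}]$. Here $n$
stands for the length of the input and $L$ for a large constant. Order
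$\mathbb Z^2$ lexicographically, and let $\one=(0,1)$ be its least positive
element. For $e=(a,b)$ put $\omega^e=n^aL^b$.

For $p\ne0$, let $\val p$ be the least $e$ such that $\omega^{-e}$ occurs in $p$,
and let $\deg p$ be the first coordinate of $\val p$. Put $\val0=\deg0=\infty$.
We declare $p>0$ if the coefficient of $\omega^{-\val p}$ is positive. Finitely
many inequalities that hold in $\mathbb A$ also hold in $\mathbb Q$, once $L$ is
fixed large enough, for all large $n$.

A \emph{price} is an element $p\ge0$ with $\val p>0$. A \emph{grade} is either
$\omega^e$ with $e\in\mathbb N^2$, or $\infty$. We put $\infty\cdot0=0$. The
letters $c,d,g,p,q,w,\delta,\rho,\sigma,\tau$ denote prices when they appear as
annotations.

\subsection{Types}

Each type variable $\al$ has \emph{variants} $\al_0,\al_1,\dots$, all of which
are bound by $\forall\al$. Types are given by
\[
A,B ::= [p]\al_i \mid A\to_{k,\rho}B \mid \forall\al.A ,
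\]
where $k$ is a grade. The type $[p]A$ is obtained by adding $p$ to the price of
the rightmost atom of $A$. Thus $[p](A\to_{k,\rho}B)=A\to_{k,\rho}[p]B$.
Substituting $B$ for $\al_i$ turns $[p]\al_i$ into $[p]B$. We omit zero prices
and irrelevant indices. We write $\to$ for $\to_{1,0}$ and $\Rightarrow_\rho$ for
$\to_{\infty,\rho}$. Forgetting all annotations gives a system F type, of which
$A$ is a \emph{decoration}.

A term of type $[p]A$ behaves as an $A$ once $p$ has been paid. A function of type
$A\to_{k,\rho}B$ uses its argument at most $k$ times, and owes the \emph{fee}
$\rho$ for each use.

A system F type is a \emph{data type} if it has the form
\[
\forall\al.\,C_1\to\dots\to C_l\to\al,\qquad
C_j=E_{j1}\to\dots\to E_{jm_j}\to\al ,
\]
where each $E_{ji}$ either is $\al$, in which case it is a \emph{recursive
argument}, or does not contain $\al$. It is \emph{flat} if it has no recursive
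argument. In a decoration, the price $q_j$ of the last atom of $C_j$ is the $j$-th
\emph{constructor price}. Throughout, we require that recursive arguments have
price $0$, in every subexpression of every type.

\subsection{Typing rules}

A context $\Gamma$ declares each variable with a type and a fee, as
$x:A\tup\rho$. A \emph{usage} $U$ gives each declared variable a
\emph{multiplicity} $k_x\in\mathbb N[n,L]\cup\{\infty\}$ and a price $w_x$, its
\emph{debt}. Usages are added and scaled componentwise, and entries $(0,0)$ are
omitted. Judgements have the form $\Gamma;U\vdash t:A$, and we omit $\Gamma$ when
it does not change.

The rules are in Figure~\ref{rules}. They depend on a price $\tau$ and use an
auxiliary judgement for arguments. A rule applies only if the prices and debts in
its conclusion are indeed prices. In particular, (App) with $k=\infty$ requires
that $d$ and the debts in $V$ be zero.

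\begin{figure}[ht]
\[
\frac{x:A\tup\rho\in\Gamma}{x:(1,\rho)\vdash x:A}\ \text{(Var)}
\qquad
\frac{\Gamma,x:A\tup\rho;\ U,x:(k,0)\vdash t:B}
     {\Gamma;U\vdash\la x.t:A\to_{k,\rho}[\tau]B}\ \text{(Abs)}
\]
\[
\frac{U\vdash t:A}{U'\vdash t:[p]A}\ \text{(Sub)}
\qquad k_x\le k'_x,\quad w_x\le w'_x+p_x,\quad \textstyle\sum_xp_x\le p
\]
\[
\frac{U\vdash u:[d+g]A}{U'\vdash u:A\lhd(\rho,d,\delta)}\ \text{(Arg)}
\qquad g\le\rho\delta,\quad k_x=k'_x,\quad w_x\le w'_x+p_x,\quad
\textstyle\sum_xp_x\le\rho
\]
\[
\frac{U\vdash t:A\to_{k,\rho}B\qquad V\vdash u:A\lhd(\rho,d,\delta)}
     {U+kV\vdash(t)u:[kd+\delta]B}\ \text{(App)}
\]
\[
\frac{U\vdash t:A}{U\vdash\La\al.t:\forall\al.A}\ \text{($\forall$i)}
\qquad
\frac{U\vdash t:\forall\al.A}
     {U\vdash(t)T:[\delta]A'[B_i/\al_i]_i}\ \text{($\forall$e)}
\]
\[
\frac{U\vdash(t)T:C_1\to_{k_1,\rho_1}\cdots\,C_l\to_{k_l,\rho_l}B\qquad
      V\vdash u_j:C_j\lhd(\rho_j,d,\delta_j)\quad(1\le j\le l)}
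     {U+V\vdash(t)T\,u_1\cdots u_l:[d+\sum_j\delta_j]B}\ \text{(Case)}
\]

\smallskip
In ($\forall$i), $\al$ is not free in $\Gamma$.
In ($\forall$e), each $B_i$ decorates $T$ and $A'=A$, except that for a data type
each constructor price $q_j$ may be replaced by any $q'_j\le(1+\delta)q_j$.
In (Case), the system F type of $t$ is flat and has $l\ge1$ constructors.
\caption{Typing system F terms in \AF.}\label{rules}
\end{figure}

Rule (Sub) pays debts. Rule (Arg) lets an argument pass on debts of total at most
one fee, and have an extra cost $g$ for the single payment $\delta$. This is the
light mechanism. Finite grades in (App) are the soft mechanism, and the change of
prices in ($\forall$e) is the non-size-increasing one. Adding unused declarations
is admissible. So is identifying two variables that have the same declaration, in
which case their usages are added.

\subsection{Accepted programs}

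Let $W(k,\rho,q)$ be the decoration of $W_h$ that has a single variant of $\al$
and the form
\[
\forall\al.\,(\al\to[q]\al)\to_{k,\rho}\cdots\,(\al\to[q]\al)\to_{k,\rho}\al\to\al .
\]
For a program $M:W_h\to W_{h'}$ let $\hat M=(M)\,x\,o\,f_1\cdots f_{h'}\,z$,
where $o$ is a type variable.

\begin{defi}\label{accept}
$M$ is \emph{accepted with degree $K$} if there is a price $\tau>0$ with
$\deg\tau=K$ for which some judgement $U\vdash\hat M:[c]o$ is derivable in a
context
\[
x:[p]W(k,\rho,q)\tup0,\qquad f_i:(o\to[\tau]o)\tup0,\qquad z:o\tup0 ,
\]
where $k\ge n$ and $p\ge(h+1)\tau+n(q+\rho)$.
\end{defi}

The properties of \AF\ are the following.

\begin{thm}\label{main}\leavevmode
\begin{enumerate}
\item If $M$ is accepted with degree $K$, then normal order reduction takes
$\hat M[\underline w/x]$ to its normal form in $O(|w|^K)$ $\beta$-steps, and the
output has length $O(|w|^K)$. The function computed by $M$ is in FP.
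\item One can decide in time polynomial in the size of $M$ whether $M$ is
accepted. If it is, one can compute in polynomial time the least degree with which
it is accepted, and a derivation for that degree.
\item Every term typable in DLAL or STA is typable in \AF, and their programs on
words are accepted. LFPL and safe recursion have compositional translations whose
programs are accepted. In particular every function in FP is computed by an
accepted program.
\end{enumerate}
\end{thm}

We prove (1) in Section~\ref{soundness}, (2) in Sections~\ref{generation}
and~\ref{solving}, and (3) in Section~\ref{embeddings}, where the translations
and the types of programs are made precise.

\section{Soundness}\label{soundness}

In this section all annotations are non-negative real numbers, grades and
multiplicities may also be $\infty$, and $\tau>0$. The rules are read with these
numbers. Terms are untyped.

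\subsection{Resources and candidates}

A \emph{resource} is a pair $r=(s,m)\in[0,\infty]\times[0,\infty)$. We think of
$s$ as credit. We think of $m$ as a receipt for credit already destroyed, which
can be shared. A number $p$ is identified with $(p,0)$. Define
\begin{gather*}
(s,m)+(s',m')=(s+s',\max(m,m')),\qquad k\cdot(s,m)=(ks,m),\\
\mu*(s,m)=(\mu s,\mu m),\qquad I_\rho(s,m)=(s+\rho m,m),\qquad |(s,m)|=s+m .
\end{gather*}
Write $r\sqsubseteq r'$ if $s\le s'$ and $|r|\le|r'|$. The operations $+$ and
$\mu*$ are monotone for $\sqsubseteq$, and
\begin{equation}\label{two}
(s,m+\delta)\sqsubseteq(s+\delta,m),\qquad
|r|\le1\ \Longrightarrow\ (1+\delta)*r\sqsubseteq r+\delta .
\end{equation}
A resource $r$ is \emph{overdrawn} if $|r|>1$.

A \emph{candidate} is a set $X$ of pairs $(t,r)$ such that:
\begin{itemize}
\item[(C1)] if $(t,r)\in X$ and $r\sqsubseteq r'$, then $(t,r')\in X$;
\item[(C2)] if $r$ is overdrawn, then $(t,r)\in X$ for every $t$;
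\item[(C3)] if $t$ reduces to $t'$ by one weak head step and $(t',r)\in X$, then
$(t,r+\tau)\in X$.
\end{itemize}
Candidates are closed under intersection and under the operations
\begin{align*}
[p]X&=\{(t,r):(t,r+p)\in X\},\\
X/\mu&=\{(t,r):(t,\mu*r)\in X\}\qquad(\mu\ge1),\\
X\to_{k,\rho}Y&=\{(t,r):\text{for all }u,a,\ (u,I_\rho a)\in X\text{ implies }
((t)u,r+k\cdot a)\in Y\}.
\end{align*}
This follows from the monotonicity of $+$ and $\mu*$. For (C2) and (C3) in
$X/\mu$ one also uses $|\mu*r|\ge|r|$ and $\mu*r+\tau\sqsubseteq\mu*(r+\tau)$.

Given a candidate for each variant of each variable, we interpret types by these
operations. The quantifier $\forall\al$ is the intersection over all families
$X=(X_i)$ of candidates for the $\al_i$. We have $\sem{[p]A}=[p]\sem A$, so the
interpretation commutes with substitution.

The next lemma is the key to non-size-increasing iteration.

\begin{lem}[Interest]\label{interest}
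Let $\forall\al.A$ decorate a data type. Let $A'$ be obtained from $A$ by
replacing each constructor price $q_j$ by some $q'_j\le(1+\delta)q_j$. Then
$\sem{\forall\al.A}\subseteq\sem{\forall\al.[\delta]A'}$.
\end{lem}

\begin{proof}
Put $\mu=1+\delta$. Fix a family $X$ and write $X/\mu=(X_i/\mu)$. We first show
that $\sem{C'_j}_X\subseteq\sem{C_j}_{X/\mu}$. Write
\[
C_j=E_1\to_{k_1,\rho_1}\cdots\,E_m\to_{k_m,\rho_m}[q_j]\al_i .
\]
Let $(u,b)\in\sem{C'_j}_X$ and $(v_h,I_{\rho_h}b_h)\in\sem{E_h}_{X/\mu}$ for
$1\le h\le m$. Then $(v_h,I_{\rho_h}(\mu*b_h))\in\sem{E_h}_X$. For a recursive
argument this is the definition of $X/\mu$, because $I_\rho$ commutes with $\mu*$.
For the other arguments it follows from (C1). Hence $(u)\vec v$ belongs to $X_i$
with the resource
\[
b+\sum_hk_h\cdot(\mu*b_h)+q'_j\ \sqsubseteq\
\mu*\Bigl(b+\sum_hk_h\cdot b_h+q_j\Bigr),
\]
which proves the inclusion.

Now write $A=C_1\to_{k_1,\rho_1}\cdots\,C_l\to_{k_l,\rho_l}[p]\al_i$. Let
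$(t,r)\in\sem{\forall\al.A}$ and $(u_j,I_{\rho_j}a_j)\in\sem{C'_j}_X$. Put
$R=r+\sum_jk_j\cdot a_j+p$. Instantiating the quantifier with $X/\mu$ gives
$((t)\vec u,\mu*R)\in X_i$. It follows that $((t)\vec u,R+\delta)\in X_i$, by (C2)
if $R$ is overdrawn and by \eqref{two} otherwise.
\end{proof}

\subsection{Adequacy}

An \emph{environment} for $\Gamma$ gives, for each declaration $x:A_x\tup{\rho_x}$,
a term $u_x$ and a resource $a_x=(s_x,m_x)$ with
$(u_x,I_{\rho_x}a_x)\in\sem{A_x}$. Put $m=\max_xm_x$, which is $0$ if $\Gamma$ is
empty, and
\[
S(U)=\sum_x(k_xs_x+w_xm_x).
\]
We write $\bar t$ for $t[u_x/x]_x$.

\begin{lem}\label{adequacy}
For every interpretation of the type variables and every environment:
\begin{itemize}
\item if $U\vdash t:A$, then $(\bar t,(S(U),m))\in\sem A$;
\item if $V\vdash u:A\lhd(\rho,d,\delta)$, then
$(\bar u,I_\rho(S(V)+d,m+\delta))\in\sem A$.
\end{itemize}
\end{lem}

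\begin{proof}
By induction on the derivation. Rules (Var) and ($\forall$i) are immediate. Rule
($\forall$e) follows from Lemma~\ref{interest} and (C1), by instantiating the
quantifier with the family $(\sem{B_i})$.

(Sub). If $m>1$, use (C2). Otherwise every $m_x$ is at most $1$, and so
$S(U)\le S(U')+p$.

(Abs). Let $(u,I_\rho a)\in\sem A$, and extend the environment with $u$ and $a$.
By induction $(\bar t[u/x],(S(U),m)+k\cdot a)\in\sem B$. Now apply (C3).

(Arg). We have $S(U)\le S(U')+\rho m$ and $g\le\rho\delta$. Therefore
$(S(U)+d+g,m)\sqsubseteq I_\rho(S(U')+d,m+\delta)$.

(App). The application belongs to $\sem B$ with the resource
$(S(U)+kS(V)+kd,\,m+\delta)$. Now use \eqref{two}.

(Case). Put $s=S(V)+d$. If $s=\infty$, use (C2). Otherwise consider the derivation
of the first premise. It ends with ($\forall$e), followed by instances of (Sub).
The arguments for these two rules remain valid if we instantiate the quantifier
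with $([s]\sem{B_i})$ in place of $(\sem{B_i})$. In a flat type, the bound
variable occurs only as the last atom of each constructor and of the whole type.
We therefore obtain
\[
(\bar t,(S(U),m))\ \in\
[s]\sem{C_1}\to_{k_1,\rho_1}\cdots\,[s]\sem{C_l}\to_{k_l,\rho_l}[s]\sem B .
\]
The other premises say that
$(\bar u_j,I_{\rho_j}(0,m+\delta_j))\in[s]\sem{C_j}$. Since $k_j\cdot0=0$, the
whole term belongs to $\sem B$ with the resource $(S(U)+s,\,m+\max_j\delta_j)$.
Now use \eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Fix $L$ and $n_0$ so that, for all $n\ge n_0$, the derivation is numerically
valid, $c\le1$ and $\tau>0$. Then $1/\tau=O(n^K)$. Given $w$, take
$n=\max(n_0,|w|)$.

Interpret $o$ as the following candidate $O$. A pair $(t,(s,m))$ is in $O$ if
$(s,m)$ is overdrawn, or if $t$ reduces in $j$ normal order steps to a term
$(f_{i_1})\cdots(f_{i_l})z$ with $(j+l)\tau\le s$. Then $(z,0)\in O$ and
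$(f_i,0)\in O\to[\tau]O$.

The rules give $\vdash\underline w:[p]W(k,\rho,q)$. Indeed the body of
$\underline w$ has multiplicities at most $|w|\le k$, total debt $|w|\rho$ and
price $|w|q$, and the abstractions add $(h+1)\tau$. By Lemma~\ref{adequacy} we
thus have an environment in which all resources are zero. A second use of the
lemma gives $(\hat M[\underline w/x],c)\in O$. As $c\le1$, we get
$j+l\le1/\tau$.

Finally, $j$ steps of normal order reduction can be simulated in time polynomial
in $j$ and the size of the initial term, with a shared representation of the
result \cite{AD16}. Here the result has polynomial size, so it can be unfolded.
\end{proof}

\section{Constraints generation}\label{generation}

We now turn to the following problem.

\begin{prob}[\AF\ typing]\label{typing}
Given a program $M$, decide whether it is accepted, and find its least degree.
\end{prob}

We first fix the shape of the derivation and the variants. What remains is a
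system of constraints on grades and prices.

\subsection{The shape of derivations}

A derivation is \emph{normal} if it uses (Case) on every subterm of the form to
which that rule applies, and if exactly one (Sub) follows each rule other than
(Sub) and (Arg).

\begin{lem}\label{normal}
Every derivable judgement has a normal derivation with the same $\tau$.
\end{lem}

\begin{proof}
Rule (Sub) can be the identity, and two consecutive instances compose. Suppose
that a subterm $(t)T\,u_1\cdots u_l$ as in (Case) is typed by $l$ instances of
(App), with arguments $V_j\vdash u_j:C_j\lhd(\rho_j,d_j,\delta_j)$. A (Sub)
between two of these instances can be postponed until after the last one. By
weakening above (Arg), we may replace each $V_j$ by $V=\sum_jV_j$ and each $d_j$
by $d=\sum_jd_j$. All grades are at least $1$, so $V\le\sum_jk_jV_j$ and
$d\le\sum_jk_jd_j$. Thus (Case) followed by (Sub) gives the same conclusion.
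\end{proof}

All normal derivations for $\hat M$ have the same \emph{skeleton}, that is, they
agree once annotations are erased. The skeleton has polynomial size. We keep one
copy of each declaration in it.

\subsection{Variants}

The rules and Definition~\ref{accept} impose two kinds of conditions on the
indices of the atoms in the skeleton.
\begin{itemize}
\item[(a)] Certain pairs of atoms have the same index, because they occupy
corresponding positions in types that must match, or because
Definition~\ref{accept} says so.
\item[(b)] If two occurrences of $\al$ in the premise of a ($\forall$e) have the
same index, then so do corresponding atoms in the two copies of $T$ that replace
them.
\end{itemize}
Let $\sim$ be the least equivalence relation on atom occurrences that is closed
under (a) and (b). It is computed in polynomial time by saturation.

In a normal derivation the index is constant on each $\sim$-class. Give the
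classes distinct numbers, and replace the index of every atom by the number of its
class. The result is again a derivation. Matching types still match by (a). In
($\forall$e), occurrences of $\al$ in one class had the same index, so they
received the same type, and by (b) its copies are renumbered in the same way. We
may therefore assume that indices are given by $\sim$. We add to the skeleton one
type $B_i$ for each class that is instantiated in each ($\forall$e).

\subsection{Grade constraints}

Give each arrow of the skeleton an unknown exponent
$e\in\mathbb N^2\cup\{\infty\}$, which stands for the grade $\omega^e$. Matching
types give equations between exponents. Definition~\ref{accept} gives lower bounds
$e\ge(1,0)$, and prescribes $e=0$ on the other arrows of the context.

It remains to express (Abs). For an occurrence $\xi$ of $x$ in the body of
$\la x.t$, let $e(\xi)$ be the sum of the exponents of the instances of (App) in
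$t$ that have $\xi$ inside their argument. By induction on $t$, the least
multiplicity of $x$ is the maximum of $\sum_\xi\omega^{e(\xi)}$ over all ways of
keeping one branch of each (Case), the sum being over the occurrences that are
kept.

A monomial bounds a sum of two or more monomials if and only if its exponent is
strictly larger than each of theirs. Call $\xi$ \emph{shared} if there is another
occurrence of $x$ such that the two do not lie in different branches of a (Case).
Then the condition on the exponent $e$ of the abstraction is
\[
e\ge e(\xi)+\one\ \text{ for shared $\xi$},\qquad
e\ge e(\xi)\ \text{ for the other $\xi$}.
\]
Apart from the prescribed zeros, every grade constraint is thus a conjunction of
inequalities
\begin{equation}\label{gradeform}
e\ge\gamma+e_1+\dots+e_j\qquad(j\ge0,\ \gamma\text{ a constant}).
\end{equation}

\subsection{Price constraints}

Suppose that the grades have been fixed. Take an unknown for $\tau$ and for every
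price, fee, debt and auxiliary price in the skeleton. The conditions on these
unknowns are homogeneous linear equations and inequations, with three exceptions:
\begin{itemize}
\item $g\le\rho\delta$ in (Arg);
\item $q'\le(1+\delta)q$ in ($\forall$e), which we write as $q'\le q+g$ and
$g\le q\delta$;
\item the products $kd$ and $kw_x$ in (App), and $n(q+\rho)$ in
Definition~\ref{accept}.
\end{itemize}
Each of these products may be replaced by a new unknown that bounds it, because a
(Sub) follows (App). A condition $ky\le y'$ is linear if $k=1$, and it means $y=0$
if $k=\infty$.

We add slack unknowns, which range over prices too, and we copy unknowns where
needed. The result is a \emph{guarded system}. It consists of equations
$\mathbf A\mathbf x=0$ with an integer matrix $\mathbf A$, and of \emph{guards}
\begin{equation}\label{guards}
y\le y'y''\qquad\text{or}\qquad \omega^ey\le y'\quad(0<e<\infty),
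\end{equation}
where each unknown is the $y$ of at most one guard. The system has polynomial
size. By construction, its solutions in prices with $\tau>0$ yield derivations as
in Definition~\ref{accept}, and every normal such derivation with the given grades
yields a solution with the same $\tau$.

\section{Solving the constraints}\label{solving}

As in \cite{ABT07}, the discrete constraints have a least solution, and we solve
them first.

\subsection{Solving grade constraints}

\begin{lem}\label{leastgrades}
A finite system of inequalities \eqref{gradeform} has a least solution in
$\mathbb N^2\cup\{\infty\}$, which can be computed in polynomial time.
\end{lem}

\begin{proof}
Let there be $N$ unknowns. Start from $0$, and perform $N$ rounds in which every
unknown is raised to the maximum of its right-hand sides. The numbers that arise
have polynomial length. The value reached by $e$ is the largest sum of constants
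in a tree that unfolds the inequalities from $e$ to height at most $N$. It is a
lower bound for $e$ in every solution. If the values reached form a solution, we
are done.

Otherwise some $e$ has an unfolding tree whose sum exceeds its value. Take a
smallest such tree. Its height exceeds $N$, so some unknown $e'$ is unfolded twice
along a branch. By minimality, the part of the tree between these two nodes has a
positive sum. Hence $e'=\infty$ in every solution, and so $e=\infty$ as well.
Replace $e$ by the constant $\infty$ and start again. This happens at most $N$
times.
\end{proof}

If the least solution violates a prescribed zero, then $M$ is not accepted.
Otherwise we may use the least grades without loss. Indeed, replace the grades of
a normal derivation by the least ones. The only effect on prices is to decrease
the products $kd$ and $kw_x$ in (App), and the (Sub) that follows restores them.

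\subsection{Solving price constraints}

\begin{thm}\label{guarded}
Given a guarded system, one can compute in polynomial time a solution $\mathbf x$
in prices such that $\deg\mathbf x_y\le\deg\mathbf x^*_y$ for every solution
$\mathbf x^*$ and every unknown $y$.
\end{thm}

\begin{proof}
For a set $R$ of guarded unknowns, let $\mathcal K(R)$ be the cone of rational
vectors $\mathbf z\ge0$ such that $\mathbf A\mathbf z=0$ and $\mathbf z_y=0$ for
every guarded $y\notin R$. A vector of $\mathcal K(R)$ with the largest support
can be computed in polynomial time. For each unknown $y$, test by linear
programming \cite{Kha79} whether $\mathbf z_y\ge1$ is feasible, and add up the
solutions found.

\emph{The algorithm.} Put $R_0=\emptyset$, $e_0=\one$ and $S_{-1}=\emptyset$. At
stage $s$, compute $\mathbf z^s\in\mathcal K(R_s)$ with the largest support $S_s$.
Put $v(y)=e_s$ for $y\in S_s\setminus S_{s-1}$. A guarded unknown $y\notin R_s$ is
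\emph{ready} if the unknowns on the right of its guard are in $S_s$. Its
\emph{threshold} is then
\[
\theta(y)=v(y')+v(y'')+\one\qquad\text{or}\qquad\theta(y)=v(y')+e+\one ,
\]
according to the form of the guard in \eqref{guards}. If no unknown is ready,
stop. Otherwise choose a ready $y$ with the least threshold, and put
\[
R_{s+1}=R_s\cup\{y\},\qquad e_{s+1}=\max(e_s,\theta(y)).
\]
Return $\mathbf x=\sum_s\omega^{-e_s}\mathbf z^s$. The number of stages is linear
and the $e_s$ have polynomial length, so this takes polynomial time.

\emph{Correctness.} The entries of $\mathbf x$ are prices, and
$\mathbf A\mathbf x=0$. The $e_s$ are non-decreasing, so $\val\mathbf x_y=v(y)$ if
$y$ lies in some $S_s$, and $\mathbf x_y=0$ otherwise. A guarded $y$ with
$\mathbf x_y\ne0$ was chosen at some stage, and then $v(y)\ge\theta(y)$. So the
left side of its guard has a strictly larger valuation than the right side, which
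is positive. Hence the guard holds.

\emph{Optimality.} Let $\mathbf x^*$ be a solution, and suppose that
$\deg\mathbf x_y>\deg\mathbf x^*_y$ for some $y$. Choose such a $y$ for which
$e^*=\val\mathbf x^*_y$ is least, and put $K=\deg\mathbf x^*_y$. Let $s$ be the
last stage at which the first coordinate of $e_s$ is at most $K$.

We claim that every guarded $y_0$ with $\val\mathbf x^*_{y_0}\le e^*$ lies in
$R_s$. Let $y'$ be an unknown on the right of its guard. Prices have positive
valuation, and $e>0$ in \eqref{guards}. Therefore
$\val\mathbf x^*_{y'}<\val\mathbf x^*_{y_0}\le e^*$. By the choice of $y$ we have
$\deg\mathbf x_{y'}\le\deg\mathbf x^*_{y'}\le K$, and so $y'\in S_s$. By the same
inequalities, and since $\mathbf x^*$ satisfies the guard, the first coordinate of
$\theta(y_0)$ is at most $\deg\mathbf x^*_{y_0}\le K$. If $y_0$ were not in $R_s$,
it would be ready at stage $s$. There would then be a stage $s+1$, and the first
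coordinate of $e_{s+1}$ would be at most $K$. This contradicts the choice of $s$
and proves the claim.

Now delete from $\mathbf x^*$ all monomials of valuation greater than $e^*$. The
equations $\mathbf A\mathbf x^*=0$ hold monomial by monomial, so they are
preserved. The entries of valuation at most $e^*$ stay positive, and the others
become zero. Substitute suitable large integers for $L$ and $n$. By the claim, we
obtain a vector of $\mathcal K(R_s)$ whose support contains $y$. Hence $y\in S_s$
and $\deg\mathbf x_y\le K$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Compute the skeleton, the relation $\sim$ and the least grades. Reject if a
prescribed zero is violated. Otherwise apply Theorem~\ref{guarded} to the guarded
system. The program is accepted if and only if $\mathbf x_\tau\ne0$. In that case
$\deg\mathbf x_\tau$ is its least degree, and $\mathbf x$ gives a derivation.
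\end{proof}

\section{Interpreting the four disciplines}\label{embeddings}

We say that $t$ has type $A$ \emph{at cost} $c$ if it has type $[c]A$. We write
$O(p)$ for a price bounded by a constant multiple of $p$. A \emph{monomial} price
is one of the form $\omega^{-e}$.

\subsection{Light logic}

We use the rules of DLAL as given in \cite[Fig.~1]{ABT07}. Put $\rho_0=n^{-4}$
and $\rho_{i+1}=\rho_i^2$. A DLAL type is translated at depth $i$ by
\begin{gather*}
\al^i=\al_i,\qquad(\pa A)^i=A^{i+1},\qquad(\forall\al.A)^i=\forall\al.A^i,\\
(A\fm B)^i=A^i\to B^i,\qquad(A\Rightarrow B)^i=A^{i+1}\Rightarrow_{\rho_i}B^i .
\end{gather*}

\begin{prop}\label{light}
If $\vdash M:A$ in DLAL and $\tau$ is small enough, then $M$ has type $A^0$ at
cost $O(\rho_0)$. Every DLAL program of type $W_{DLAL}\fm\pa^dW_{DLAL}$ is
accepted.
\end{prop}

\begin{proof}
We prove a more general statement by induction on a DLAL derivation of
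$\Gamma;\Delta\vdash M:A$, for every $i$ and all small enough $\tau$.

Take an \AF\ context that declares $x:C^{i+1}\tup{\rho_i}$ for each $x:C$ in
$\Gamma$. Suppose given, in this context, a judgement $V_y\vdash N_y:[d_y]B^i$ for
each $y:B$ in $\Delta$. Let $U_\Gamma$ be $(\infty,0)$ on $\Gamma$. Then
\[
U_\Gamma+\sum_yV_y\ \vdash\ M[N_y/y]_y:\Bigl[O(\rho_i)+\sum_yd_y\Bigr]A^i .
\]

The rules (Id), (Weak), (Cntr), ($\Rightarrow$\,i), ($\fm$\,e) and ($\forall$\,i)
are immediate. For ($\fm$\,i), declare the new variable $y$ with fee $0$ and take
$N_y=y$. For ($\forall$\,e) with the type $B$, substitute $B^j$ for $\al_j$, for
each $j$. For ($\pa$\,e), the induction hypothesis for the left premise supplies
the term to be substituted in the right premise.

For ($\pa$\,i), use the premise at depth $i+1$. Keep the given $N_y$, and take
$N_x=x$ for the variables that move to $\Gamma$. Each of these has debt $\rho_i$,
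which we pay with (Sub).

For ($\Rightarrow$\,e), use the right premise at depth $i+1$, with $N_z=z$ if it
has a variable $z$. The argument then has total debt at most $\rho_i$ and cost
$O(\rho_i^2)$. So (Arg) applies with fee $\rho_i$, $d=0$ and $\delta=O(\rho_i)$,
and leaves no debt. Then (App) applies with $k=\infty$.

For programs, note that $W_{DLAL}^i=W(\infty,\rho_i,0)$. The input condition holds
because $n\rho_0$ is a price. The variables $f_j$ pass (Arg) with $g=\tau$ and
$\delta=\rho_d$, provided that $\tau\le\rho_d^2$.
\end{proof}

Every function in FP is represented by such a DLAL program \cite{BT04}. This gives
the last sentence of Theorem~\ref{main}(3).

\subsection{Soft logic}

The linear types of STA \cite{GR07} are $A::=\al\mid{!^jA}\fm A\mid\forall\al.A$.
We use its natural deduction presentation. Besides the affine and quantifier
rules, it has a multiplexor and a promotion. The multiplexor identifies any number
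of variables of a type $\sigma$ into one variable of type $!\sigma$. Promotion
adds a $!$ to the conclusion and to every hypothesis. Translate $!^jA\fm B$ as
$A^\bullet\to_{n^j,0}B^\bullet$, and leave the other connectives unchanged.

\begin{prop}
If $\vdash M:A$ in STA and $\tau$ is small enough, then $M$ has type $A^\bullet$
at cost $P\tau$ for some $P\in\mathbb N[n]$. Programs from words to words are
accepted, where the word types are
$\forall\al.\,{!^j(\al\fm\al)}\fm{!^j(\al\fm\al)}\fm\al\fm\al$ with $j\ge1$ and
the input may be under any number of modalities.
\end{prop}

\begin{proof}
Consider a derivation of $M:{!^jA}$ from hypotheses $x:{!^{i_x}B_x}$. By induction
we obtain $M:[P\tau]A^\bullet$ in the context $x:B_x^\bullet\tup0$, with no debts
and with $n^jk_x\le n^{i_x}$.

Promotion raises $j$ and all the $i_x$ by one, so it leaves these inequalities
unchanged. A multiplexor on $r$ variables adds their multiplicities, and
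$rn^i\le n^{i+1}$. An application with an argument of type $!^jA$ multiplies the
multiplicities and the cost of the argument by $n^j$. The other rules are
immediate.

Take for $\tau$ a power of $1/n$ so small that all the costs are prices. The word
types translate to $W(n^j,0,0)$, so the input has cost $O(\tau)$. The input and
the $f_i$ are passed at finite grades.
\end{proof}

\subsection{Non-size-increasing computation}

We take LFPL as presented in \cite{GH26}. It is the affine $\la$-calculus with the
types $\Diamond$, $1$, $A\oplus B$, $A\otimes B$, $A\fm B$ and $\tm L(A)$. The two
branches of a case analysis share their context. The list constructor consumes a
$\Diamond$. The step of a list iteration receives a $\Diamond$, the head and the
recursive result, and has no other free variable.

Fix a monomial price $q$. We translate $\fm$ as $\to$, and the other types by
their Church encodings:
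\begin{gather*}
1=\forall\al.\al\to\al,\qquad\Diamond=\forall\al.[q]\al\to\al,\qquad
A\otimes B=\forall\al.(A\to B\to\al)\to\al,\\
A\oplus B=\forall\al.(A\to\al)\to(B\to\al)\to\al,\qquad
\tm L(A)=\forall\al.(A\to\al\to[q]\al)\Rightarrow_0\al\to\al .
\end{gather*}
The identity $\tm e=\La\al.\la y.y$ has type $\Diamond$ at cost $q+\tau$. Terms
are translated in the standard way, with
\[
\tm{cons}=\la\theta\,a\,l.\,(\theta)\,\tm L(A)\,
\bigl(\La\al.\la f z.(f)\,a\,((l)\,\al\,f\,z)\bigr).
\]
An iteration on $l$ with result type $B$, base $b$ and step $N(\theta,a,r)$ is
translated as $(l)\,B\,(\la a\,r.(\la\theta.N)\tm e)\,b$.

\begin{prop}\label{lfpl}
Let $t$ be an LFPL term whose iterations are nested at most $h$ deep, and suppose
that $\tau/q^h$ is a price. Then the translation of $t$ has the translated type at
cost $O(\tau/q^h)$, with usage $(1,0)$ for each free variable. Programs on lists
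of booleans, composed with the conversions from and to $W_2$, are accepted with
degree $\max(h,1)$.
\end{prop}

\begin{proof}
By induction on $t$. The affine constructs add costs, and case analysis uses
(Case). In $\tm{cons}$, the new list has cost $q+2\tau$, and $\theta$ absorbs the
summand $q$.

In an iteration, the translated step is closed. It has type $A\to B\to B$ at cost
$q+c$, where $c=O(\tau/q^{h-1})$. Apply ($\forall$e) to $l$ with $\delta=c/q$.
This raises the constructor price to $q+c$, so the step can be passed at grade
$\infty$ with $d=0$. The iteration adds the cost $\delta=O(\tau/q^h)$.

For programs, take $q=1/(nL)$ and $\tau=q^{\max(h,1)}/L$. The input, of type
$W(n,0,0)$, is converted to a list by iterating $\tm{cons}\ \tm e\ b$ for each
letter $b$. This costs $O(nq)=O(1/L)$. The resulting list is converted to
$W(\infty,0,\tau)$ by an iteration whose step costs $O(\tau)\le q$.
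\end{proof}

\subsection{Safe recursion}

We consider the algebra of \cite{BC92} on binary words. Its initial functions are
the empty word, the projections, and the successors, predecessor and conditional
on safe arguments. Its two schemes are
\begin{gather*}
f(\vec x;\vec y)=g(\vec r(\vec x;);\vec t(\vec x;\vec y)),\\
f(\varepsilon,\vec x;\vec y)=g(\vec x;\vec y),\qquad
f(bz,\vec x;\vec y)=g_b(z,\vec x;\vec y,f(z,\vec x;\vec y)).
\end{gather*}
Safe variables may be used any number of times.

For a monomial price $\rho$, let $V_\rho$ be the translation of
$\tm L(1\oplus1)$ with $q=\rho^2$. Results are returned as tuples
$\tup{\vec u}=\La\beta.\la\kappa.(\kappa)\vec u$, of type
\[
T(\rho_1,\dots,\rho_j)=\forall\beta.
(V_{\rho_1}\Rightarrow_{\rho_1}\cdots\,V_{\rho_j}\Rightarrow_{\rho_j}\beta)\to\beta .
\]
We write $\lett{\vec y}{t}u$ for $(t)\,B\,(\la\vec y.u)$, where $B$ is the type of
$u$. Its cost is the sum of the costs of $t$ and $u$, plus $O(\tau)$. By (Arg) we
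have the following rule, for $\tau$ small enough.
\begin{itemize}
\item[$(*)$] If each $u_i$ has type $V_{\rho_i}$ at cost $O(\rho_i^2)$, with total
debt at most $\rho_i$, then $\tup{\vec u}$ has type $T(\vec\rho)$ at cost
$O(\sum_i\rho_i)$, with no debt.
\end{itemize}

\begin{prop}
Each definition $f(\vec x;\vec y)$ has a compositional translation $f^\sharp$ and
an integer $h$ with the following property. Let $\rho$ and $\sigma\le\rho^h$ be
monomial prices, and let $\tau$ be small enough. Then in the context
$\vec x:V_\rho\tup\rho$, $\vec y:V_\sigma\tup\sigma$, the term $f^\sharp$ has type
$T(\sigma)$ at cost $O(\rho)$, with no debt. The corresponding programs on words
are accepted.
\end{prop}

\begin{proof}
By induction on the definition. The head and the tail of a list are definable in
LFPL, so by Proposition~\ref{lfpl} they cost $O(\sigma^2)$ when $\tau$ is small.
The empty word, safe projections, successors and predecessor translate to
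$\tup{\tm{nil}}$, $\tup y$, $\tup{\tm{cons}\ \tm e\ b\ y}$ and
$\tup{\tm{tail}\ y}$. By $(*)$ they cost $O(\sigma)$. The conditional inspects the
head of $y$, pays the debt $\sigma$, and returns $\tup{y_1}$ or $\tup{y_2}$.

Below, $\tm{case}\ b\ \tm{of}\ u_b$ is a case analysis on a boolean, in whose
branches $b$ is replaced by the corresponding constant. For $z:V_\rho\tup\rho$ and
$\rho'\le\rho^3$, let
\[
\tm{copy}\ z=(z)\,T(\rho')\,
\bigl(\la b\,r.\ \tm{case}\ b\ \tm{of}\ \lett vr\tup{\tm{cons}\ \tm e\ b\ v}\bigr)\,
\tup{\tm{nil}} .
\]
The step costs $O(\rho')$, which is below the constructor price $\rho^2$ of $z$.
After paying the debt of $z$, we find that $\tm{copy}\ z$ has type $T(\rho')$ at
cost $O(\rho)$. Taking $\rho'=\sigma$ translates the normal projections. As in
\cite{MO04}, copies also serve to pass normal arguments to inner recursions.

A composition translates to
\[
\lett{\vec u}{\vec r^{\,\sharp}}\lett{\vec v}{\vec t^{\,\sharp}}
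g^\sharp(\vec u;\vec v),
\]
where the components are bound one after the other. Type the $r_i^\sharp$ with the
prices $(\rho,\rho')$, where $\rho'$ is a high enough power of $\rho$. Type the
$t_i^\sharp$ with $(\rho,\sigma)$, and $g^\sharp$ with $(\rho',\sigma)$.

For a recursion, put $\rho'=\rho^3$ and
\begin{align*}
s&=\la b\,r.\ \tm{case}\ b\ \tm{of}\ \lett{z',v}{r}
   \lett{v'}{g_b^\sharp(z',\vec x';\vec y,v)}\tup{\tm{cons}\ \tm e\ b\ z',v'},\\
s_0&=\lett v{g^\sharp(\vec x';\vec y)}\tup{\tm{nil},v},\\
f^\sharp&=\lett{\vec x'}{\tm{copy}\ \vec x}
   \lett{z',v}{(z)\,T(\rho',\sigma)\,s\,s_0}\tup v .
\end{align*}
Type $g^\sharp$ and $g_b^\sharp$ with $(\rho',\sigma)$. The step $s$ has no debt
and costs $O(\rho')\le\rho^2$, so it can be passed to $z$ at grade $\infty$. Its
free variables may have multiplicity $\infty$. The total cost is $O(\rho)$. In
both schemes it suffices to take $h$ large enough.

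For programs, take $\rho=n^{-2}$. Converting the input to $V_\rho$ costs
$O(n\rho^2)$, so the result passes (Arg) with fee $\rho$ and $\delta=O(n\rho)$.
The output is converted as in Proposition~\ref{lfpl}.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Examples}\label{examples}

\subsection{Polynomials without coercions}

Take the multiplication used in \cite{ABT07},
\[
\tm{mult}=\la y\,m.\,(m)\,W_1\,
\bigl(\la r.\La\al.\la fz.(y)\,\al\,f\,((r)\,\al\,f\,z)\bigr)\,\underline0 .
\]
Put $P_1=x$ and $P_{j+1}=(\tm{mult})\,P_j\,x$. Let $N=W(n,0,\tau)$ and
$N'=W(\infty,0,\tau)$. The step of $\tm{mult}$ costs $O(\tau)$ and uses $y$ once.
So for $Y\in\{N,N'\}$, the term $\tm{mult}$ has type $Y\to_{n,0}N\to N'$ at cost
$O(n\tau)$.

Declare $x$ with the type $[O(n\tau)]N$. Then $P_j$ costs $O(n^j\tau)$. With
$\tau=1/(Ln^k)$, the program $\la x.P_k$ is accepted with degree $k$. This degree
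is optimal, because the output has length $n^k$.

\subsection{Insertion sort}

Let $\tm{Bool}=\forall\al.\al\to\al\to\al$ and $E=[2\tau]\tm{Bool}$. Both booleans
have type $E$ at cost $0$. Let
\[
\tm{List}=\forall\al.(E\Rightarrow_0\al\to[q]\al)\Rightarrow_0\al\to\al,\qquad
R=E\Rightarrow_0\tm{List}.
\]
Write $a::l$ for the ordinary Church constructor, which costs $q+O(\tau)$, and
$a\le b$ for a comparison, which costs $O(\tau)$. The usual program is
\begin{align*}
\tm{step}&=\la b\,r\,a.\,(a\le b)\ \tm{List}\ (a::(r)b)\ (b::(r)a),\\
\tm{insert}&=\la a\,l.\,(l)\,R\ \tm{step}\ (\la a'.a'::\tm{nil})\ a,\\
\tm{sort}&=\la l.\,(l)\ \tm{List}\ \tm{insert}\ \tm{nil}.
\end{align*}
It has no diamonds and no coercions, and it uses $a$ and $b$ several times.

By (Case), $\tm{step}$ uses $r$ once and costs $q+O(\tau)$. By ($\forall$e) with
$\delta=O(\tau/q)$, the term $\tm{insert}$ has type
$E\Rightarrow_0\tm{List}\to\tm{List}$ at cost $q+O(\tau/q)$. A second use of
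($\forall$e) gives $\tm{sort}$ the type $\tm{List}\to\tm{List}$ at cost
$O(\tau/q^2)$. Take $q=1/(nL)$ and $\tau=q^2/L$. Sorting the letters of a word is
then accepted with degree $2$.

\subsection{Iterating a light function}

The disciplines can be mixed. Let $F$ be any DLAL program of type
$W_{DLAL}\fm\pa^dW_{DLAL}$. Its output lies deeper than its input, so this typing
does not allow it to be iterated. Consider the program that starts from $x$ and
repeats $|x|$ times the following operation: apply $F$, and keep at most the last
$|x|$ letters. We show that it is accepted, with $F$ unchanged as a subterm.

Take $q=n^{-2}$ and $\rho_0=n^{-4}$, and let $\tau$ be small. The state has the
LFPL type $S=\tm L(1)\otimes\tm L(1\oplus1)$. It consists of a list of free cells
and the current word. There are LFPL terms $\tm{put}_b:S\to S$ that take a free
cell, if there is one, and use it to add the letter $b$ to the word.

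A term $\tm{read}:S\to S\otimes W(\infty,\rho_0,0)$ iterates on the current word.
For each letter it adds one free cell and applies a DLAL successor. Its step costs
$q+O(\rho_0)$, so by ($\forall$e) it costs $O(\rho_0/q)$. One round is
\[
\la s.\ \lett{s',y}{(\tm{read})s}((F)y)\,S\ \tm{put}_0\ \tm{put}_1\ s' .
\]
The terms $\tm{put}_b$ cost at most $\rho_d^2$, so they pass (Arg) with
$\delta=\rho_d$. By Proposition~\ref{light}, a round has type $S\to S$ at cost
$O(\rho_0/q)=O(n^{-2})$. Iterating it with $x:W(n,0,0)$ costs $O(1/n)$. Building
the initial state costs $O(nq)=O(1/n)$, and the output is converted as before.

\subsection{The role of the strategy}

The program
\[
\la x.\La\al.\la fz.\,(x)\,\al\,(\la y.(\tm{true})\,\al\,y\,y)\,z
\]
is accepted with degree $1$, by (Case). On the input $\underline n$, contracting
the $\la y$ redexes from the inside out produces a term of size at least $2^n$. So
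no system that accepts this conditional can bound all reduction sequences.

\section{Discussion and further work}

The degree computed is the least one that \AF\ derives. It can exceed the true
degree, and some Ptime programs are rejected. This must be so, since the Ptime
terms of system F do not form a recursively enumerable set \cite{ABT07}. DLAL and
STA are included on the same terms. LFPL and safe recursion are included through
translations, and the translation of safe recursion copies normal arguments
explicitly. The algorithm has not been implemented.

Two questions remain. Normal order recomputes an argument at each use, so a
version of \AF\ for call-by-need might accept more programs and remove these
copies. It would also be interesting to find a large fragment, containing DLAL and
STA, in which every reduction sequence is polynomially bounded.

\section{Conclusion}

Light, soft, safe and non-size-increasing programs can all be checked by one
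accounting of credit on pure system F terms. The non-linear constraints that this
accounting needs have a simple form, and they can be solved one order of magnitude
at a time by linear programming. The approach of Atassi, Baillot and Terui
therefore extends to all four disciplines and to their mixtures, with polynomial
time inference and the least derivable degree.

\end{document}
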